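\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Ground state of the $(3,1)$ Fermi system in a periodic cubic box:
Energy bounds and total momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Few-fermion systems in a cubic box with periodic boundary conditions
serve as benchmarks for treatments of the BCS-BEC crossover. Working
directly with zero-range interactions, we derive upper and lower bounds
on the energies of three spin-up fermions and one spin-down fermion of
equal mass $m$ in a box of length $L$. At unitarity, the ground state
energy lies between $1.487$ and $1.491$ in units of
$2\pi^2\hbar^2/(mL^2)$. This interval is nine times narrower than the
error interval of the existing extrapolated value. We prove that the
ground state has vanishing momentum and is three-fold degenerate for
every negative $s$-wave scattering length $a_s$ and at unitarity. In this
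entire range, an explicit secular equation gives the interaction energy
to better than $2.7\%$. For $L/a_s\ge16$, in contrast, the ground state
has momentum $2\pi\hbar/L$ and is six-fold degenerate. The ground state
thus undergoes a level crossing on the BEC side.
\end{abstract}
\maketitle

\section{Introduction}

Two-component Fermi gases with large $s$-wave scattering length $a_s$ are
realized with ultracold atoms and are closely related to dilute neutron
matter~\cite{review}. Many-body calculations for these gases are commonly
performed in a periodic cubic box and tested on small systems with $N_1$
spin-up and $N_2$ spin-down particles. The natural energy unit is
$E_{\rm box}=2\pi^2\hbar^2/(mL^2)$.

Yin and Blume~\cite{yin} treated all such systems with up to four
particles using explicitly correlated Gaussians. The zero-momentum states
of the $(N_1,N_2)=(2,1)$ and $(2,2)$ systems have also been studied by
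other methods~\cite{castin,luu,bour,endres}. At unitarity, transcorrelated
calculations give $0.74691(7)E_{\rm box}$ and $0.41668(19)E_{\rm box}$,
respectively~\cite{jesz}. Much less is known about the $(3,1)$ system. The
only value at unitarity that we know of is
$1.5014(187)E_{\rm box}$~\cite{yin}, which rests on extrapolations in the
basis size and in the range of the potential. In addition,
Ref.~\cite{yin} found that the levels with total wave vector $K=0$ and
$|K|=\sqrt2\,(2\pi/L)$ have the same first-order shift, so that its
perturbative treatment left the ground state momentum undecided. Rigorous
lower bounds for $(N,1)$ systems exist in free space~\cite{correggi,ms17}
and in a box~\cite{ms19}. They establish stability and the scaling with
the density, but do not resolve individual levels.

This work considers the equal-mass $(3,1)$ system with zero-range
interactions. We obtain four results.
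{\em(i)} At unitarity, the ground state energy $E_0$ obeys
\begin{equation}\label{main}
1.487<E_0/E_{\rm box}<1.491 .
\end{equation}
{\em(ii)} For all $L/a_s\le0$, the ground state has $K=0$ and is exactly
three-fold degenerate.
{\em(iii)} For all $L/a_s\le0$, Eq.~(\ref{secular}) gives the interaction
energy to better than $2.7\%$. At weak coupling, the first-order
degeneracy is lifted by $4\hbar^2a_s^2/(mL^4)$.
{\em(iv)} For all $L/a_s\ge16$, the ground state has $|K|=2\pi/L$ and is
exactly six-fold degenerate.
The main tool is a lower bound on the exchange kernel that remains
accurate at the lowest lattice momenta. No simulation or extrapolation is
involved. All constants come from short explicit sums, tabulated lattice
sums, or extrema of explicit functions of one variable.

Section~\ref{sec_theory} introduces the Hamiltonian and develops the upper
and lower bounds. Section~\ref{sec_results} applies them to unitarity, the
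BCS regime and the BEC regime, and Sec.~\ref{sec_concl} summarizes. The
required lattice sums are collected in the Appendix.

\section{Theoretical framework}\label{sec_theory}

\subsection{System Hamiltonian}

We measure energies in units of $E_{\rm box}$ and wave vectors in units of
$2\pi/L$, and define
\begin{equation}
\lambda=\frac{\pi L}{2a_s},\qquad \delta=2-E .
\end{equation}
At fixed $K\in\mathbb Z^3$, a non-interacting state is a triple of distinct
spin-up momenta $r,s,t\in\mathbb Z^3$. Its energy is
$\varepsilon(r,s,t)=r^2+s^2+t^2+(K-r-s-t)^2\ge2$. Throughout, $E<2$.

We use the standard zero-range Hamiltonian $H$ of Skorniakov and
Ter-Martirosian~\cite{stm}, defined by its quadratic
form~\cite{correggi,ms19}. Wave functions are written as
\begin{equation}
\psi=\phi+\frac{A}{\varepsilon-E},\qquad
A(r,s,t)=\xi(r,s)+\xi(s,t)+\xi(t,r),
\end{equation}
where $\phi$ has finite kinetic energy. The amplitude $\xi$ is
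anti-symmetric and can be taken real. With $H_0$ the kinetic energy and
$\|\xi\|^2$ the sum of $\xi^2$ over unordered pairs,
\begin{align}
\langle\psi|H-E|\psi\rangle&=\langle\phi|H_0-E|\phi\rangle
+\Gamma_E[\xi]-\lambda\|\xi\|^2,\label{form}\\
\Gamma_E[\xi]&=\sum_{\{r,s\}}d(r,s)\,\xi(r,s)^2
+\sum_r\sum_{s,t}\frac{\xi(r,s)\,\xi(r,t)}{\varepsilon(r,s,t)-E}.
\label{gamma}
\end{align}
Defining $P=K-r-s$ and $2\kappa^2=r^2+s^2+P^2/2-E$, we have
\begin{equation}\label{diag}
d=\lim_{k_c\to\infty}\Big[2\pi k_c-\sum_{|t|<k_c}\frac1{\varepsilon-E}\Big]
=\pi^2\kappa-\frac\pi2\sum_{l\in\mathbb Z^3\setminus0}(-1)^{l\cdot P}
\frac{e^{-2\pi\kappa|l|}}{|l|},
\end{equation}
where the second form requires $\kappa^2>0$. This is L\"uscher's two-body
function~\cite{luscher}. Its Pauli-forbidden terms $t=r,s$ cancel against
the terms $s=t$ in Eq.~(\ref{gamma}). It follows that
\begin{equation}\label{mono}
\Gamma_{E'}[\xi]-\Gamma_{E}[\xi]=\sum_{\{r,s,t\}}
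\frac{(E-E')A^2}{(\varepsilon-E)(\varepsilon-E')},
\end{equation}
so $\Gamma_E$ decreases with $E$. Since $H_0-E>0$, Eq.~(\ref{form})
implies the Birman-Schwinger rule (see also Ref.~\cite{griesemer}): the
number of levels at or below $E$ equals the number of eigenvalues of
$\Gamma_E$ at or below $\lambda$.

\subsection{Variational treatment}

Let $e_x,e_y,e_z$ be the unit vectors. Up to cubic symmetry, the triples
with $\varepsilon=2$ are $\{0,e_x,-e_x\}$ for $K=0$ and $\{0,e_x,e_y\}$
for $K=e_x+e_y$. For such a triple $(q,q',q'')$ we set
$\alpha_q=\xi(q',q'')$, and cyclically. Keeping only these three
amplitudes is Chevy's ansatz~\cite{chevy}. We define
\begin{equation}
g_q(k)=\frac1{2k\cdot(k-q)+\delta},\qquad
f_{|q|}=\lim_{k_c\to\infty}\Big[2\pi k_c-
\sum_{|k|<k_c,\;k\ne0,q}g_q(k)\Big],
\end{equation}
and abbreviate the labels $q=\pm e_x,e_y$ by $\pm x,y$. For $K=0$,
Eq.~(\ref{gamma}) reduces to
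\begin{equation}\label{M}
M[\alpha]=\sum_qc_{|q|}\alpha_q^2-\frac1\delta\Big(\sum_q\alpha_q\Big)^2,
\qquad c_0=f_0+\frac2{2+\delta},\quad c_1=f_1+\frac1{4+\delta}.
\end{equation}
For $K=e_x+e_y$, different momenta are Pauli blocked, and one finds
\begin{equation}\label{Delta}
M[\alpha]+\Delta(\alpha_x^2+\alpha_y^2),\qquad
\Delta=\frac2{(2+\delta)(4+\delta)}.
\end{equation}
In both cases, Eq.~(\ref{gamma}) couples $\alpha$ to $\xi(q'',k)$, with
$k$ outside the triple, through the term $2\rho\,\xi(q'',k)$, where
\begin{equation}\label{rho}
\rho=\alpha_{q'}g_{q'}(k)-\alpha_qg_q(k).
\end{equation}
The near cancellation in $\rho$ is the interference that Combescot and
Giraud identified for the Fermi polaron~\cite{combescot}.

The lowest eigenvalue $\lambda_c(\delta)$ of $M$ is the lowest root of
\begin{equation}\label{secular}
\frac1{c_0-\lambda_c}+\frac2{c_1-\lambda_c}=\delta .
\end{equation}
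Its eigenvector $(\eta,1,1)$ obeys
$(2+\eta)(1-\eta)/\eta=\delta(c_0-c_1)$. Labeling the two non-zero momenta
of the triple by $i=1,2$, we have the identity
\begin{equation}\label{gsr}
M[\alpha]-\lambda_c|\alpha|^2=\frac{(\alpha_1-\alpha_2)^2}{\delta}
+\sum_{i=1,2}\frac{(\alpha_0-\eta\alpha_i)^2}{\eta\delta}.
\end{equation}

At $\delta=1/2$, the values and $\delta$-derivatives are (see
Appendix~\ref{app_diag})
\begin{equation}\label{cvalues}
c_0=7.1049,\quad c_1=5.4386,\quad c_0'=3.011,\quad c_1'=3.571 .
\end{equation}
All denominators in $c_i$ are at least $2+\delta$. A term-by-term
comparison therefore shows that
\begin{equation}\label{interp}
\frac{c_i(\delta)-c_i(1/2)}{(\delta-1/2)\,c_i'(1/2)}
\quad\text{lies between}\quad 1\quad\text{and}\quad\frac{2.5}{2+\delta}.
\end{equation}
For $0<\delta\le0.513$ this gives
$0<c_0-c_1\le1.667+1.46\max(0,1/2-\delta)$, and thus
\begin{equation}\label{ybound}
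0<y\equiv1-\eta\le\min(0.24,\,0.8\,\delta).
\end{equation}

\subsection{Lower bound approach}\label{sec_lower}

We now bound the last term of Eq.~(\ref{gamma}) at fixed $r$. Let
$F(u)=\xi(r,s)$ be supported on pairs with $\kappa^2>0$, where
\begin{equation}
u=s-\frac{K-r}3,\qquad v=t-\frac{K-r}3,\qquad
\mu=r^2+\frac{(K-r)^2}3-E .
\end{equation}
Then $\varepsilon-E=D+p$, with $D=2u^2+2v^2+\mu$ and $p=2u\cdot v$. The
pair $\{r,s\}$ has $\kappa^2=3u^2/4+\mu/2$. We set
$X=u^2+\mu/2=\kappa^2+u^2/4$. Since $D=2(v^2+X)$, we have
$p^2/D^2\le u^2/(4X)<1$, and we can expand
$(D+p)^{-1}=\sum_{i\ge0}(-p)^i/D^{i+1}$.

Each kernel $p^i/D^{i+1}=\int_0^\infty(\tau p)^ie^{-\tau D}d\tau/i!$ is
positive semi-definite. The even terms can thus be dropped, as was done in
free space by Correggi {\em et al.}~\cite{correggi}. Their treatment of the
odd terms relies on rotational and scale invariance, which the lattice
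lacks. We use instead
\begin{equation}
W(\tau)=\max_{|\hat n|=1}\sum_{v\ne0}
\frac{(\hat n\cdot v)^2}{|v|^3}e^{-\tau v^2},\qquad
T(X)=\frac12\int_0^\infty\tau e^{-\tau X}W(\tau)\,d\tau,
\end{equation}
where $v$ runs over the sites on which $F$ may be non-zero. For $i=1$, the
Cauchy-Schwarz inequality gives
\begin{equation}
\sum_{u,v}\frac{p}{D^2}F(u)F(v)=\frac12\int_0^\infty\tau e^{-\tau\mu/2}
\Big|\sum_uuF(u)e^{-\tau u^2}\Big|^2d\tau\le\sum_u|u|^3\,T(X)F(u)^2 .
\end{equation}
The sum of the odd terms with $i\ge3$ has magnitude
\begin{equation}
\frac{|p|^3}{D^2(D^2-p^2)}\le
\Big(\frac X{\kappa^2}-1\Big)\frac{2(u\cdot v)^2}{|u||v|D^2}.
\end{equation}
Using $2|F(u)F(v)|\le F(u)^2u^2/v^2+F(v)^2v^2/u^2$, these terms contribute
at most $\sum_u(X/\kappa^2-1)|u|^3\,T(X)F(u)^2$.
Appendix~\ref{app_moment} shows that
\begin{equation}\label{Tbound}
T(X)\le\frac{1.2}{X+1/2}+\frac{I(X)}2,
\end{equation}
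where the rational function $I$, Eq.~(\ref{Ij}), accounts for the
innermost sites. Adding the two contributions, we arrive at
\begin{equation}\label{key}
\sum_{s,t}\frac{\xi(r,s)\xi(r,t)}{\varepsilon-E}\ge
-\sum_sw_r(s)\,\xi(r,s)^2,\qquad
w_r(s)=\frac{|u|^3}{\kappa^2}B(X),\quad
B(X)=\frac{1.2X}{X+1/2}+\frac{XI(X)}2 .
\end{equation}
On these pairs, $\Gamma_E$ is therefore bounded below by the diagonal
operator
\begin{equation}
\gamma(r,s)=d(r,s)-w_r(s)-w_s(r).
\end{equation}

Except in Sec.~\ref{sec_bec}, we evaluate $\gamma$ and $\kappa$ at $E=3/2$.
Then $n\equiv4\kappa^2=2r^2+2s^2+P^2-3$ is an integer. We define the
{\em model pairs} to be the pairs contained in a triple with
$\varepsilon=2$, together with $\{0,K\}$ for $K^2=1$ and $\{0,K/2\}$ for
$K^2=4$. All other pairs have $n\ge1$, and we apply Eq.~(\ref{key}) to them.

Table~\ref{tab_w} bounds $w_r/\kappa$ in all cases. Each entry is the
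supremum of
$(4/3)^{3/2}[(X-\mu/2)/(X+\mu/6)]^{3/2}B(X)$ over $X$. This expression
decreases with $\mu$. For the first row it thus suffices to take the
smallest positive values of $\mu$, which are $1/2$, $5/6$, $1/6$ and $1/2$
for $I=I_0$, $I_1$, $I_2$ and $I_3$. The largest value, $2.24$, occurs for
$I_2$ near $X=1.25$. In the second row the supremum is reached for
$X\to\infty$, and in the other rows at the smallest allowed $n$.

\begin{table}[h]
\caption{Upper bounds on $w_r/\kappa$ at $E=3/2$ outside the model space.}
\label{tab_w}
\begin{tabular}{lccl}
\hline\hline
case & $\mu$ & $I(X)$ & $w_r/\kappa\le$\\
\hline
all cases not listed below & $>0$ & $I_j$ & 2.25\\
$r^2=(K-r)^2=1$, or $r=0$ and $K^2=4$ & $-1/6$ & 0 & 1.85\\
$r=K$, $K^2=1$ (here $n\ge2$) & $-1/2$ & 0 & 2.04\\
$r=0$, $K=0$ (here $n\ge3$) & $-3/2$ & $-2/(X+1)^2$ & 2.66\\
$r=0$, $K^2=1$ & $-7/6$ & 0 & 5.78 (3.09 if $n\ge3$)\\
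$r=0$, $K^2=2$ & $-5/6$ & $1.061/(X+8/9)^2$ & 4.82 (2.94 if $n\ge3$)\\
$r=0$, $K^2=3$ & $-1/2$ & $I_3$ & 5.88\\
\hline\hline
\end{tabular}
\end{table}

Equation~(\ref{diag}) gives $d\ge8.6\kappa$ for $n\ge1$ and
$d\ge9.81\kappa$ for $n\ge3$. At most one momentum of a pair vanishes.
Outside the model space we thus have, for every $K$,
\begin{equation}\label{pos}
\gamma\ge(8.6-5.88-2.25)\kappa>0 .
\end{equation}

We need more for the {\em neighbors}, i.e., the non-model pairs that share
a momentum with a model pair. Let $n\ge3$. If neither momentum vanishes,
then $\gamma\ge(9.81-2.04-2.25)\kappa$. For a pair $\{0,k\}$, the term
$w_k(0)$ has $u^2=P^2/9\le(n+1)/9\le16\kappa^2/27$. Since $B\le2.64$ for
$X\ge3/4$, we find $w_k(0)\le1.21\kappa$ and
$\gamma\ge(9.81-3.09-1.21)\kappa$. Hence
\begin{equation}\label{neigh}
\gamma\ge5.5\kappa>4.7\qquad\text{for all neighbors with }n\ge3 .
\end{equation}
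For $K=0$, $w_k(0)$ has $u^2\le8\kappa^2/27$. The same argument then gives
$\gamma\ge6.7\kappa$ for the pairs $\{0,k\}$ and $\gamma\ge5.7\kappa$ for
the other neighbors. Table~\ref{tab_low} lists, up to symmetry, all
neighbors with $n\le2$, and one further pair.

\begin{table}[h]
\caption{Bounds from Eqs.~(\ref{diag}) and (\ref{key}) for individual pairs
at $E=3/2$.}
\label{tab_low}
\begin{tabular}{cccccccc}
\hline\hline
$K$ & $r$ & $s$ & $n$ & $d\ge$ & $w_r\le$ & $w_s\le$ & $\gamma\ge$\\
\hline
$e_x$ & 0 & $e_y$ & 1 & 5.089 & 2.887 & 0.750 & 1.45\\
$e_x$ & 0 & $e_x+e_y$ & 2 & 6.83 & 2.64 & 0.23 & 3.96\\
$e_x$ & $e_x$ & $e_y$ & 2 & 6.83 & 1.44 & 1.49 & 3.90\\
$e_x$ & $e_x$ & $-e_x$ & 2 & 6.83 & 1.44 & 0.23 & 5.16\\
$e_x+e_y$ & 0 & $K$ & 1 & 4.30 & 2.41 & 0 & 1.89\\
$e_x+e_y$ & 0 & $e_z$ & 2 & 6.83 & 2.41 & 0.56 & 3.86\\
0 & $-e_x$ & $e_x+e_y$ & 4 & 9.84 & 1.53 & 0.70 & 7.6\\
\hline\hline
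\end{tabular}
\end{table}

Whenever $\Gamma_E-\lambda\ge\gamma$ outside the model space, the non-model
amplitudes can be eliminated through
$2\rho\xi+\gamma\xi^2\ge-\rho^2/\gamma$. Denoting the model part of $\xi$
by $\alpha$, we obtain
\begin{equation}\label{schur}
\Gamma_E[\xi]-\lambda\|\xi\|^2\ge
\Gamma_E[\alpha]-\lambda|\alpha|^2-\sum_{\rm neighbors}\frac{\rho^2}\gamma .
\end{equation}
If the right hand side is positive definite in $\alpha$, there is no level
at or below $E$.

\section{Results}\label{sec_results}

For $K=0$, we classify $\xi$ by its parities under reflection of the three
axes. We call the sector that is odd in $x$ and even in $y$ and $z$ the
{\em odd sector}, and denote its lowest energy by $E_0$. Its only model
amplitudes are $\alpha_0$ and $\alpha_x=\alpha_{-x}$. Cubic symmetry yields
three copies of this sector. Section~\ref{sec_bcs} shows that $E_0$ is the
ground state energy for $\lambda\le0$.

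\subsection{Unitarity}

For the upper bound, we set $\delta=0.509$ and choose $\alpha_0=0.76$ and
$\alpha_{\pm x}=1$. We add the amplitudes
\begin{equation}
\xi(0,\pm e_x+e)=\pm b_1,\qquad \xi(\mp e_x,\pm e_x+e)=\pm b_2,
\end{equation}
where $e$ runs over the four unit vectors perpendicular to $e_x$. With
$G_i=1/(i+\delta)$, Eq.~(\ref{gamma}) becomes
\begin{align}
\Gamma_E={}&M[\alpha]+16b_1(G_6-G_2)+16b_2(G_2-\alpha_0G_4)+16b_1b_2G_2
\nonumber\\
&+8b_1^2(d_1+G_{10}+2G_8-2G_4)+8b_2^2(d_2+2G_4+2G_6+G_8).
\end{align}
Equation~(\ref{diag}) gives $d_1<8.59$ and $d_2<9.89$ for the two types of
added pairs. Equations~(\ref{cvalues}) and (\ref{interp}) give
$M[\alpha]<0.096$. For $b_1=0.03$ and $b_2=-0.022$, the other terms sum to
less than $-0.100$. Thus $\Gamma_E[\xi]<0$, and $E_0<1.491$ at $\lambda=0$.

For the lower bound, we set $\delta=0.513$. Since $\Gamma_E\ge\Gamma_{3/2}$,
Eq.~(\ref{schur}) applies. With $\chi=\alpha_x-\alpha_0$, the coupling to
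the pairs $\{-e_x,k\}$ is, up to a sign,
$\alpha_x(g_x-g_0)+\chi g_0$. The pairs $\{e_x,k\}$ contribute equally, and
the coupling to $\{0,k\}$ is $\alpha_x(g_x-g_{-x})$. We use
$\gamma\ge6.7\kappa$ for $\{0,k\}$, $\gamma\ge7.6$ for the last entry of
Table~\ref{tab_low}, and $\gamma\ge5.7\kappa$ otherwise. Summing the terms
with $k^2\le4$ directly and bounding the rest by Eq.~(\ref{tails}), we find
\begin{align}
\sum\frac{(g_x-g_0)^2}\gamma&\le0.02315+\frac{0.034}{5.7},&
\Big|\sum\frac{(g_x-g_0)g_0}\gamma\Big|&\le0.01742+\frac{0.030}{5.7},
\nonumber\\
\sum\frac{g_0^2}\gamma&\le0.23206+\frac{0.462}{5.7},&
\sum\frac{(g_x-g_{-x})^2}\gamma&\le\frac{0.6494+0.115}{6.7}.
\end{align}
Equation~(\ref{interp}) gives $c_0>7.1437$ and $c_1>5.4846$. Therefore
\begin{equation}
M[\alpha]-\sum\rho^2/\gamma\ge
0.396\,\alpha_x^2-2(1.342)|\alpha_x\chi|+4.567\,\chi^2 .
\end{equation}
This is positive definite because $0.396\times4.567>1.342^2$. Thus
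$E_0>1.487$.

Equation~(\ref{main}), i.e., $E_0=1.489(2)$, is compatible with the value
$1.5014(187)$ of Ref.~\cite{yin} but excludes its central value. The
expression in Eq.~(\ref{Delta}) is negative for $\alpha=(0.79,1,1)$ and
$\delta=0.497$, so the lowest $K^2=2$ level lies below $1.503$. The two
levels that are degenerate at first order are thus separated by less than
$0.016$ even at unitarity. This is smaller than the error bar of
Ref.~\cite{yin}.

\subsection{BCS regime}\label{sec_bcs}

We fix $\lambda\le0$ and set $E=E_0$. The pole in Eq.~(\ref{M}) ensures
$E_0<2$, and $E_0$ decreases with $\lambda$. Thus $0<\delta<0.513$.
Moreover, $\lambda\le\lambda_c(\delta)$ by the variational principle.

Let $\tilde\Gamma_E$ be $\Gamma_E$ without the terms $-A^2/\delta$ of the
triples with $\varepsilon=2$. The two forms agree outside the model space,
and they agree everywhere unless $K^2=0$ or $2$. We first show that
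\begin{equation}\label{reduce}
\tilde\Gamma_{E_0}-\lambda\ge\tilde\Gamma_{3/2}\qquad\text{for all }K.
\end{equation}
For $\delta\ge1/2$ this follows from Eq.~(\ref{mono}). For $\delta<1/2$, we
bound $A^2$ by three times the sum of the three $\xi^2$. Using
$\varepsilon\ge3$ and Eq.~(\ref{sigma}), we get
\begin{equation}\label{slope}
\tilde\Gamma_{3/2}-\tilde\Gamma_E\le23.5\,\frac{1/2-\delta}{1+\delta}.
\end{equation}
The trial vector $\alpha=(0.77,1,1)$ and Eq.~(\ref{interp}) give
$-\lambda_c\ge0.098+(1/2-\delta)(5.91/\delta+3)$. The function
$23.5/(1+\delta)-5.91/\delta-3$ is negative for $\delta\le0.4$ and below
$0.85$ for $\delta\le1/2$. Since $0.1\times0.85<0.098$,
Eq.~(\ref{reduce}) follows. In particular, Eq.~(\ref{schur}) holds at
$E_0$. We now go through the momenta, treating $K^2=2$ last.

For $K^2=3$ and $K^2\ge5$ there are no model pairs, and
$\Gamma_{3/2}>0$ by Eq.~(\ref{pos}).

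For $K=2e_x$, the model pair $\{0,e_x\}$ has the diagonal element
$f_1=5.216$ at $E=3/2$. It couples to $\{0,k\}$ and $\{e_x,k\}$ with strength
$g_x(k)$, and $\sum g_x^2<3.63$. The sum in Eq.~(\ref{schur}) is below
$2\times3.63/4.7<1.6$, so $\Gamma_{3/2}>0$.

For $K=e_x$, the model pair $\{0,e_x\}$ has the diagonal element $2.7235$.
It couples with strength $(2k^2-1/2)^{-1}$ to $\{0,k\}$ and $\{e_x,k\}$,
which have $n=3k^2-2k_x-2$ and $n=3k^2-1$. By Eq.~(\ref{neigh}) and
Table~\ref{tab_low}, $\gamma\ge2.75\sqrt n$ for $n\ge2$. For $k^2\ge3$, we
use $2k^2-1/2\ge11k^2/6$ and the fact that the two values of $n$ are at
least $3k^2/2$ and $8k^2/3$. The shells $k^2=1$, $k^2=2$ and $k^2\ge3$ then
contribute at most
\begin{align}
\frac49\Big(\frac4{1.45}+\frac1{2.75\sqrt3}+\frac5{2.75\sqrt2}\Big)&<1.891,
\nonumber\\
\frac1{3.5^2\times2.75}
\Big(\frac4{\sqrt2}+2+\frac4{\sqrt6}+\frac{12}{\sqrt5}\Big)&<0.352,\nonumber\\
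\frac{\sqrt{2/3}+\sqrt{3/8}}{2.75\,(11/6)^2}\sum_{k^2\ge3}|k|^{-5}&<0.350 .
\end{align}
The total is below $2.6$, so $\Gamma_{3/2}>0$.

For $K=0$, the sectors with two or three odd parities contain no model
amplitude, and Eq.~(\ref{pos}) applies. In the fully even sector,
$\xi(e,-e)=0$ for all unit vectors $e$, and $A$ vanishes on the triples with
$\varepsilon=2$. Here the expansion in $p/D$ of the $r=0$ kernel converges on
all sites $s\ne0$, since $D-|p|\ge u^2+v^2-3/2>0$. Its odd terms vanish by
parity, so this kernel is non-negative. Each pair $\{0,e\}$ is left with the
diagonal element $d+2=3.216$ and with couplings $g_{-e}(k)$ to $\{e,k\}$. A
neighbor couples to at most two model pairs. The elimination thus costs at
most $(2\times3.63/4.7)|\alpha|^2$, and $\Gamma_{3/2}>0$.

In the odd sector, Eq.~(\ref{rho}) at $E=3/2$ gives
$\sum\rho^2/\gamma\le(4\times3.63/4.7)|\alpha|^2<c_1|\alpha|^2$. Hence
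$\tilde\Gamma_{3/2}>0$. Since $\tilde\Gamma_E-\Gamma_E$ has rank one in this
sector, Eq.~(\ref{reduce}) shows that $E_0$ is non-degenerate there.

It remains to treat $K=e_x+e_y$, for which we work at $E_0$. We define
\begin{equation}
\zeta=\max\Big\{1,\frac{11.25}{(2+\delta)(4+\delta)}\Big\},
\qquad\text{so that}\qquad\Delta\ge0.176\,\zeta .
\end{equation}
The coupling to $\{e_y,k\}$ is
$\alpha_x(g_x-\eta g_0)-(\alpha_0-\eta\alpha_x)g_0$. We apply
$(a+b)^2\le a^2/0.825+b^2/0.175$ together with Eqs.~(\ref{neigh}) and
(\ref{sums1}). These pairs contribute at most
\begin{equation}\label{cost1}
\frac{0.228+0.458y+1.85y^2}{5.5\times0.825}\,\zeta^2\alpha_x^2
+\frac{0.99}\delta(\alpha_0-\eta\alpha_x)^2
\end{equation}
to $\sum\rho^2/\gamma$, and likewise for $\{e_x,k\}$. The coupling to
$\{0,k\}$ is
$\frac12(\alpha_x+\alpha_y)(g_x-g_y)+\frac12(\alpha_x-\alpha_y)(g_x+g_y)$.
The cross term vanishes by the symmetry $k_x\leftrightarrow k_y$. By
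Eq.~(\ref{sums2}), these pairs contribute at most
\begin{equation}\label{cost2}
\frac{0.555}{11}\,\zeta^2(\alpha_x^2+\alpha_y^2)
+\frac{0.54}\delta(\alpha_x-\alpha_y)^2 .
\end{equation}
Equation~(\ref{gsr}) absorbs the terms proportional to $1/\delta$, with
strictly positive coefficients left over. By Eq.~(\ref{Delta}), the right
hand side of Eq.~(\ref{schur}) is thus positive definite provided that
\begin{equation}
\zeta\,(0.101+0.101y+0.41y^2)<0.176 .
\end{equation}
If we insert the upper bound (\ref{ybound}) for $y$, the left hand side is
largest at $\delta=0.3$, where it is below $0.170$. This completes the proof
that the ground state has $K=0$ and is three-fold degenerate for all
$L/a_s\le0$.

The same estimates control the error of Eq.~(\ref{secular}). We apply
Eq.~(\ref{schur}) to the ground state, for which the left hand side vanishes.
Equations~(\ref{gsr}), (\ref{sums1}) and (\ref{sums2}) and
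$|\alpha|^2\ge2\alpha_x^2$ give
\begin{equation}
0\le\lambda_c(\delta)-\lambda\le
\Big(\frac{0.445}{5.7\times0.825}+\frac{0.774}{2\times6.7}\Big)\zeta^2
<0.153\,\zeta^2 .
\end{equation}
Let $\delta_c$ solve $\lambda_c(\delta_c)=\lambda$. We have
$d\lambda_c/d\delta\ge(2+\eta)^2/[(2+\eta^2)\delta^2]\ge2.95/\delta^2$ and
$\zeta^2\delta\le0.513$. It follows that
\begin{equation}
0\le\frac{\delta-\delta_c}\delta\le0.052\,\zeta^2\delta<0.027
\qquad\text{for all }L/a_s\le0 .
\end{equation}

For $\lambda\to-\infty$, Eq.~(\ref{slope}) gives
$\Gamma_E-\lambda\ge|\lambda|-12$ outside the model space. Eliminating these
pairs changes $M$ by $O(1/\lambda)$ and the energy by $O(\lambda^{-3})$.
Expanding Eq.~(\ref{secular}), we find
\begin{equation}
E_0=2+\frac3\lambda+\frac{c_0(0)+2c_1(0)}{\lambda^2}+O(\lambda^{-3}),
\qquad c_0(0)+2c_1(0)=12.33 .
\end{equation}
For $K^2=2$, $c_1(0)$ is increased by $\Delta=1/4$. The leading-order
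splitting of the two levels is thus
$E_{\rm box}/(2\lambda^2)=4\hbar^2a_s^2/(mL^4)$.

\subsection{BEC regime}\label{sec_bec}

Let $2\kappa_0^2=1-E>0$. For $K^2=1$, the single pair $\{0,K\}$ describes a
dimer at rest and two atoms. As a normalized trial state it gives
\begin{equation}\label{trialbec}
\Gamma_E=d+\frac1{1-E}+\frac1{3-E}<\pi^2\kappa_0+\frac1{\kappa_0^2}.
\end{equation}
At $\kappa_0=5/2$ this is less than $8\pi$, the value of $\lambda$ at
$L/a_s=16$. For $L/a_s\ge16$, the lowest $K^2=1$ level therefore has
$\kappa_0>5/2$ and $\lambda<\pi^2\kappa_0+\kappa_0^{-2}$. We evaluate
Eq.~(\ref{key}) at the energy of this level.

For any $K$, every other pair has $r^2+s^2+P^2/2=1+2\nu$ with $\nu\ge1/4$,
and $\kappa^2=\kappa_0^2+\nu$. The vectors entering $w_r(s)$ and $w_s(r)$ are
$u=(2s-P)/3$ and $u'=(2r-P)/3$. They obey
\begin{equation}
u^2,u'^2\le\tfrac23(1+2\nu),\qquad
u^2+u'^2=\tfrac89\big(1+2\nu-\tfrac14K^2\big)-\tfrac29(r-s)^2
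\le\tfrac{16}9\big(\nu+\tfrac38\big).
\end{equation}
Furthermore, $B\le1.2+2.25/X<1.55$ and
$(\nu+1/2)[1+3/(8\nu)]^2<\nu+4.5<\kappa^2$. Thus
$w_r(s)+w_s(r)\le3.182\,\nu/\kappa$. Using
$d\ge\pi^2\kappa-10e^{-2\pi\kappa}$ and $\kappa-\kappa_0\ge\nu/(2\kappa)$, we
obtain
\begin{equation}
\gamma-\pi^2\kappa_0\ge\frac{1.75\,\nu}\kappa\ge
\frac{1.75}{4\sqrt{\kappa_0^2+1/4}}>\frac1{\kappa_0^2}.
\end{equation}
Hence $\Gamma_E>\lambda$ on all these pairs. Each of the six sectors with
$K^2=1$ has exactly one level at or below $E$, and the other sectors have
none. The ground state thus has $|K|=1$ and is six-fold degenerate. Since the
levels are continuous in $\lambda$, the lowest $K=0$ level is crossed by a
finite-momentum level at some $L/a_s$ between $0$ and $16$.

This crossing was not reported in Ref.~\cite{yin}. It runs in the opposite
direction to the one found there for the $(2,1)$ system, whose ground state
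has finite momentum on the BCS side. It is a few-body counterpart of the
polaron-molecule transition~\cite{prokofev}.

\section{Conclusion}\label{sec_concl}

We derived an explicit lower bound on the zero-range exchange kernel on the
momentum lattice and applied it to the $(3,1)$ system. The bound confines the
ground state energy at unitarity to $1.489(2)E_{\rm box}$. It also fixes the
momentum and degeneracy of the ground state for $L/a_s\le0$ and for
$L/a_s\ge16$. The results concern the zero-range Hamiltonian itself and can
be used to test finite-range and lattice extrapolations. The threshold $16$
is not optimized, and we have not determined the position or the number of
the crossings. We have not improved the $(2,1)$ and $(2,2)$ energies.

\appendix
\section{Lattice sums}

\subsection{Diagonal elements}\label{app_diag}

We write $(\varepsilon-E)^{-1}$ as
$e^{-(\varepsilon-E)/2}/(\varepsilon-E)
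+\int_0^{1/2}e^{-\tau(\varepsilon-E)}d\tau$, where
$\varepsilon-E=2(t-P/2)^2+2\kappa^2$. Poisson summation of the second part
gives the Ewald form
\begin{equation}\label{ewald}
d=\pi^{3/2}e^{-\kappa^2}+\pi^2\kappa\,{\rm erf}\,\kappa
-\sum_t\frac{e^{-(\varepsilon-E)/2}}{\varepsilon-E}.
\end{equation}
For $\kappa^2\ge-1/4$, the omitted image terms and their $E$-derivative are
smaller than $1.1\times10^{-4}$. At $\delta=1/2$ we obtain $f_0=6.3049$,
$f_1=5.2164$, $f_0'=\sum g_0^2=3.331$ and $f_1'=\sum g_x^2=3.621$. This gives
Eq.~(\ref{cvalues}). At $\delta=0$, $f_0=4.457$ and $f_1=3.187$. For
$K^2=1$ and $E=3/2$, the model pair has $d=4.0569$, to which the terms $s=t$
of Eq.~(\ref{gamma}) add $-2+2/3$.

For every pair $\{r,s\}$,
\begin{equation}\label{sigma}
\sum_{t\ne r,s;\ \varepsilon\ge3}(\varepsilon-3/2)^{-2}\le5.21 .
\end{equation}
Indeed, for $n\ge1$ the unrestricted sum is
$\frac{\pi^2}{4\kappa}\sum_l(-1)^{l\cdot P}e^{-2\pi\kappa|l|}$. This is below
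$3.85$ for $n\ge2$, and below $4.46$ for $n=1$ and $P^2=2$. For $n=1$ and
$P=0$, and for $n=0$, the restricted sum is at most $f_0'$ and $f_1'$,
respectively. For $n=-1$ it equals
$\sum_{t\ne0,e_x}(2t^2-1/2)^{-2}=5.208$.

\subsection{Moment tensor}\label{app_moment}

Up to cubic symmetry, $v$ runs over $\mathbb Z^3$ shifted by $1/3$ along $j$
axes, with $j=0,\dots,3$. We call a site {\em inner} if all its components
are smaller than $1$ in magnitude. Let $m(\beta)$ be the largest eigenvalue
of $\sum vv^Te^{-\beta v^2}$, summed over the other sites. We claim that, for
all $\beta>0$,
\begin{equation}\label{mbound}
m(\beta)\le R(\beta)\equiv2.4\int_{1/2}^\infty z^{3/2}e^{-\beta z}dz .
\end{equation}

The tensor of the full lattice is built from products of one-dimensional
theta functions. For $\beta\le3/2$, Poisson summation bounds it by
$1.023\,\pi^{3/2}/(2\beta^{5/2})$. The leading relative corrections are
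$(2\pi^2/\beta-1)e^{-\pi^2/\beta}<0.0169$ from a shifted second moment and
$2e^{-\pi^2/\beta}<0.0028$ from each of the other two factors. In this range,
$R(\beta)\ge1.046\,\pi^{3/2}/(2\beta^{5/2})$.

For $\beta\ge3/2$, we use that the unshifted axes decouple by reflection
symmetry. A shift lowers a theta function, so the entry along an unshifted
axis is at most that of $\mathbb Z^3$. The latter equals $0.9817$ at
$\beta=3/2$. Its first shell contributes $2e^{-\beta}$ and all other sites
have $v^2\ge2$, so it is at most $2e^{-\beta}+10.76e^{-2\beta}$. In the block
of the shifted axes, the inner sites contribute at least $0.322$ in every
direction at $\beta=3/2$. This leaves at most $0.712$ for the other sites.
Since these have $v^2\ge10/9$, the block is at most $3.78e^{-10\beta/9}$. The
ratio of $R$ to the first bound exceeds $1.02$ (minimum near $\beta=2$), and
its ratio to the second exceeds $1.05$ (minimum near $\beta=2.8$). This
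establishes Eq.~(\ref{mbound}).

We now insert
$|v|^{-3}=(2/\sqrt\pi)\int_0^\infty\sqrt\sigma\,e^{-\sigma v^2}d\sigma$ into
$W$. By Eq.~(\ref{mbound}), the non-inner sites contribute at most
$2.4e^{-\tau/2}/\tau$. For the inner sites, the largest eigenvalue belongs to
the diagonal of the shifted axes, as follows from the convexity of the
exponential. Integration over $\tau$ yields Eq.~(\ref{Tbound}) with $I=I_j$,
where $I_0=0$ and
\begin{align}
I_1&=\frac3{(X+1/9)^2}+\frac{1.5}{(X+4/9)^2},\nonumber\\
I_2&=\frac{2.122}{(X+2/9)^2}+\frac{0.269}{(X+5/9)^2}
+\frac{1.061}{(X+8/9)^2},\nonumber\\
I_3&=\frac{1.733}{(X+1/3)^2}+\frac1{(X+1)^2}+\frac{0.867}{(X+4/3)^2}.
\label{Ij}
\end{align}
Sites with $s=r$ and sites that belong to model pairs can be omitted. This
gives the reduced functions $I$ in Table~\ref{tab_w}. For $r=K=0$, the six
omitted unit vectors lower $W$ by $2e^{-\tau}$.

\subsection{Coupling sums}

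The tabulated values $\sum_{k\ne0}|k|^{-5}=10.3775$ and
$\sum_{k\ne0}|k|^{-7}=7.46706$~\cite{jones} give $S_5=1.5555$ and
$S_7=0.18846$ for the corresponding sums over $k^2\ge5$. In that range,
$z=k_x/k^2$ obeys $|z|\le0.4$. For all $\delta\ge0$, we have
$g_0\le1/(2k^2)$ and $g_{\pm x}=g_0/(1\mp z')$, where $z'=2k_xg_0$ lies
between $0$ and $z$.

The pairs coupled through $g_x$ and $g_0$ have $n=3k^2(1-2z/3)$. Those
coupled through $g_x$ and $g_{-x}$ have $n=3k^2-3$. After averaging over
$\pm k$, the summands below are power series in $z$ and $z'$ with
non-negative coefficients. We extract the leading power, bound the remaining
factor by its value at $z=z'=0.4$, and replace $k_x^2$ by $k^2/3$. The sums
over $k^2\ge5$ then obey
\begin{align}
\sum\frac{(g_x-g_0)^2}\kappa&\le\frac{1.85\,S_7}{6\sqrt3}<0.034,&
0\le\sum\frac{(g_x-g_0)g_0}\kappa&\le\frac{1.64\,S_7}{6\sqrt3}<0.030,
\nonumber\\
\sum\frac{g_0^2}\kappa&\le\frac{1.0282\,S_5}{2\sqrt3}<0.462,&
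\sum\frac{(g_x-g_{-x})^2}\kappa&\le\frac{6.34\,S_7}{6\sqrt3}<0.115 .
\label{tails}
\end{align}

At $\delta=1/2$, the terms with $k^2\le4$ add at most $0.194$, $0.199$,
$1.383$ and $0.659$ to these four sums. The second number counts only the
positive terms, and the first three hold for both $K=0$ and $K=e_x+e_y$.
For other $\delta$, the quantities $|g_q-g_{q'}|$ exceed their values at
$\delta=1/2$ by at most the factor $\zeta$. For $g_q$ the factor is
$\zeta'=\max\{1,2.5/(2+\delta)\}\le\zeta$, and $\delta\zeta'^2\le0.513$. The
complete sums therefore obey
\begin{equation}\label{sums1}
\sum\frac{(g_x-\eta g_0)^2}\kappa\le\zeta^2(0.228+0.458y+1.85y^2),\qquad
\delta\sum\frac{g_0^2}\kappa\le0.95 .
\end{equation}

Finally, we consider the pairs $\{0,k\}$ for $K=e_x+e_y$, which have
$n=3k^2-2k_x-2k_y-1$. Those with $n\le2$ have $g_x=g_y$. At $\delta=1/2$, the
terms with $k^2\le4$ contribute less than $0.381$ to
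$\sum(g_x-g_y)^2/\kappa$. For $k^2\ge5$, we use
$(g_x-g_y)^2\le2(g_x-g_0)^2+2(g_y-g_0)^2$ and
$n\ge\frac8{13}(3k^2-2k_{x,y})$. The tail is then at most
$4\sqrt{13/8}\times0.034<0.174$. Table~\ref{tab_low} also gives
$\sum(g_x+g_y)^2/(4\gamma)\le\zeta'^2(3.63/3.86+0.16/1.89)$. Collecting these
results and the fourth sum of Eq.~(\ref{tails}), we have
\begin{equation}\label{sums2}
\sum\frac{(g_x-g_y)^2}\kappa\le0.555\,\zeta^2,\qquad
\delta\sum\frac{(g_x+g_y)^2}{4\gamma}\le0.54,\qquad
\sum\frac{(g_x-g_{-x})^2}\kappa\le0.774\,\zeta^2 .
\end{equation}

\end{document}
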